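\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Upper Bound on the Quantum Hall Breakdown Current from a Landau Level Sum Rule, with Application to InGaAs/InP Quantum Wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an upper bound on the power that electrons in the Landau levels of a narrow quantum well can pass to acoustic phonons. It holds for any disorder, any electron-electron interaction and any drive, to all orders in the deformation potential, and it does not assume an electron temperature. As a consequence the drift velocity in a steady state cannot exceed $v_0/\sqrt{\alpha}$. Here $v_0$ depends only on material constants and the well width, and $\alpha$ is the magnetic field times the dissipative mobility of the excited carriers. For electrons that have a temperature the limit is lower by at least a factor $\sqrt2$. For the InGaAs/InP well in which Yu \textit{et al.} mapped quantum Hall breakdown, this gives 1.7~km/s at the reference value $\alpha=1$. The measured critical velocities at filling factors 1 and 2 are 1.0--1.3~km/s, whereas Zener tunneling requires about 170~km/s. For narrow Landau levels we also obtain the differential resistance in closed form. Its maximum occurs at a current proportional to the square root of the gap. With this law the g-factors of 15--21 deduced from the breakdown currents become 6.0--11.7, close to the values 5.9--9.8 found by thermal activation.
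\end{abstract}

\maketitle

\section{INTRODUCTION}

A quantum Hall plateau survives only up to a critical current $I_c$~\cite{Ebert,Nachtwei}. Yu \textit{et al.}~\cite{Yu}, extending the work of Ref.~\onlinecite{Studenikin}, charted this breakdown in a 10~nm InGaAs/InP quantum well (QW). In their maps of the differential resistance $r_{xx}$ against current $I$ and magnetic field $B$, each plateau appears as a diamond. They found that the currents at the even-filling $r_{xx}$ maxima collapse on to one line when divided by the electron density $n$, and they interpreted the maps with a tunneling model. Two difficulties remained. The model needs a tunneling distance of 1.6~$\mu$m, more than a hundred magnetic lengths. Also, taking $I_c/n$ proportional to the gap gives odd-filling g-factors two to three times those from thermal activation.

The first difficulty is common to theories of uniform Zener tunneling~\cite{Eaves}. Lower fields follow from percolation between compressible regions~\cite{Tsem}, from phonon emission at the sound velocity~\cite{Streda}, and from electron heating~\cite{Ebert,Gurevich,KK,Akera}. The heating theories are the closest to this work. Komiyama and Kawaguchi~\cite{KK} obtain a critical Hall field $E_c\propto(B\hbar\omega_c/\tau_e)^{1/2}$, where $\omega_c$ is the cyclotron frequency and the energy relaxation time $\tau_e$ is an input. With measured values of $\tau_e$, this overestimates $I_c$ by a factor of 2 in GaAs and 9 in InSb~\cite{AW}. Akera~\cite{Akera} calculates heating and cooling by the golden rule for a particular landscape of potential hills and valleys. He finds the right order of magnitude, with large uncertainties from the parameters of the landscape.

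Here we show that the cooling can be bounded without a relaxation time or a model of the disorder. The reason is that the local density of a Landau level is proportional to a projection operator, so the total weight of its fluctuations is fixed by the filling. Disorder and interactions can only move this weight in frequency, and the QW radiates efficiently only in a limited frequency range. We are not aware of an earlier bound of this kind on the breakdown current.

Section II defines the model. Section III gives the limit on cooling, and Sec.~IV the resulting ceiling on the transport diamonds. Section V treats narrow Landau levels. Sections VI and VII compare the results with the published critical currents and g-factors. The derivations are in the Appendices. All experimental numbers are quoted from the literature.

\section{MODEL DETAILS AND QW PARAMETERS}

Temperatures are in energy units, and $n_L=eB/h=1/2\pi\ell_B^2$. For a Hall bar of width $w$ we define the filling factor $\nu=n/n_L$ and the drift velocity $v=I/(new)$. The Hall field is $E=Bv$. The model has four ingredients.

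\begin{enumerate}
\item The active electrons occupy $M$ spin-resolved Landau levels $a=1,\dots,M$, with field operators $\psi_a(\mathbf r)$. Their Hamiltonian $H_e(t)$ is arbitrary. It may contain disorder, interactions, spin-orbit coupling and the Hall field.

\item Longitudinal acoustic phonons couple through a deformation potential $\Xi$ to the density $n_L\hat\nu(\mathbf r)$, where
\begin{equation}
\hat\nu=\sum_a\hat\nu_a,\qquad \hat\nu_a=\psi_a^\dagger\psi_a/n_L .
\end{equation}
Terms of the density that connect different Landau indices are omitted. The lattice is initially at zero temperature.

\item The well is thin compared with $\ell_B$. The phonon frequency is then $\omega=s|k|$, where $s$ is the sound velocity and $k$ is the wave number along the growth axis. The same approximation is made in Ref.~\onlinecite{Akera}. Appendix C removes it and bounds the correction.

\item The bar is long and macroscopically homogeneous, and the Joule heat leaves through these phonons.
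\end{enumerate}

Let $\chi(z)$ be the sub-band wavefunction and $\rho_m$ the mass density. We define
\begin{gather}
Z(k)=\Big|\int dz\,|\chi(z)|^2e^{ikz}\Big|,\qquad K=\max_{k>0}kZ(k),\\
v_0=\frac{\Xi K}{\sqrt{h\rho_m s}},\qquad T_0=\hbar sK . \label{v0}
\end{gather}
The relative efficiency of emission at frequency $\omega=sk$ is
\begin{equation}
W(\omega)=[kZ(k)/K]^2\le1 .
\end{equation}
For hard walls a distance $d$ apart, $kZ=(2/d)|\sin u/(1-u^2/\pi^2)|$ with $u=kd/2$. Its maximum is $K=3.27/d$, at $k=5.3/d$.

For the In$_{0.76}$Ga$_{0.24}$As channel of Ref.~\onlinecite{Yu} we take $d=10$~nm and interpolate linearly between InAs and GaAs~\cite{Vurg}. This gives $\Xi=5.6$~eV, $\rho_m=5590$~kg/m$^3$ and $s=4070$~m/s. Hence
\begin{equation}
v_0=2.39~\text{km/s},\qquad T_0=0.88~\text{meV}\ \ (10~\text{K}).
\end{equation}
Nothing here is fitted. The main uncertainties are the value of $\Xi$ and the penetration of $\chi$ into the barriers.

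The omitted couplings can be estimated. Transitions between Landau indices radiate near $\omega_c$, where $W\lesssim10^{-3}$ for $B\ge3$~T. The squared piezoelectric coupling at $k=5.3/d$ is about 0.14 of the squared deformation coupling, using $h_{14}=1.1\times10^9$~V/m~\cite{Kresh}. It is further reduced by an angular factor that vanishes along the growth axis. It is not negligible, however, for the longer waves that dominate cooling below about 10~K~\cite{Kresh}. Optical phonons matter only for electrons well above the temperatures of interest.

\section{LIMIT ON PHONON COOLING}

Let $\bar\nu(\mathbf r)$ be the time-averaged local filling. Let $\Phi$ be the average of $\langle[\hat\nu(\mathbf r,t)-\bar\nu(\mathbf r)]^2\rangle$ over position and time, and let $f_a$ be the mean filling of level $a$. Our first result is that the long-time average of the power $P$ given to the phonons, per unit area, obeys
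\begin{equation}
\boxed{\,P\le h\,n_L^2v_0^2\,\Phi\,} \label{main}
\end{equation}
where
\begin{equation}
\Phi\le\Big[\sum_a\sqrt{f_a(1-f_a)}\Big]^2 . \label{sum}
\end{equation}
Both inequalities are exact in the model of Sec.~II, for every initial electron state (Appendix A). For stationary states of independent or Hartree-Fock electrons, Eq.~(\ref{sum}) improves to $\Phi\le\sum_af_a(1-f_a)$.

The bound is stronger under the usual hot-electron assumption. By this we mean that the phonon coupling is weak, and that the density fluctuations and the resistivity are those of equilibrium at an electron temperature $T$. Then, for any lattice temperature (Appendix B),
\begin{equation}
P\le h\,n_L^2v_0^2\,m(T)\,\Phi , \label{thermal}
\end{equation}
with
\begin{equation}
m(T)=\sup_{\omega>0}\frac{W(\omega)}{e^{\hbar\omega/T}+1}
\le\min\Big\{\frac12,\;0.483\,\frac{T^2}{T_0^2}\Big\}. \label{m}
\end{equation}

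We note two points.

\begin{enumerate}
\item For dilute independent carriers, $n_L\Phi$ is at most the density of excited electrons and holes. Each carrier can therefore lose at most $eBv_0^2$ per unit time, which is 3.6~pW at 3.9~T. If a carrier holds half the gap $\Delta$, the relaxation time used in heating theories must satisfy $\tau_e\ge\Delta/(2eBv_0^2)$. For the even gaps of this QW the limit is 0.19~ns at every field.

\item The constant cannot be improved by much. Appendix B gives an explicit state that radiates 26\% of the right side of Eq.~(\ref{main}). This is 52\% of the right side of Eq.~(\ref{thermal}) at $m=1/2$.
\end{enumerate}

\section{CEILING ON THE TRANSPORT DIAMONDS}

We measure the resistivity against $\Phi$ by defining
\begin{equation}
\alpha=\frac{\nu^2e^2\rho_{xx}}{h\,\Phi}. \label{alpha}
\end{equation}
Near a plateau this means $\sigma_{xx}=\alpha\Phi e^2/h$, so $\alpha/B$ is the dissipative mobility of the excited carriers. For two sharp levels $\Phi\simeq2e^{-\Delta/2T}$. The activated conductivity $(2e^2/h)e^{-\Delta/2T}$, with the universal prefactor of Polyakov and Shklovskii~\cite{PS}, then corresponds to $\alpha=1$. We use this only as a reference value. Carriers in localized tail states lower $\alpha$.

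The current density is $j=e\nu n_Lv$, so the Joule power is exactly
\begin{equation}
\rho_{xx}j^2=h\,n_L^2v^2\alpha\Phi . \label{joule}
\end{equation}
In a steady state it equals $P$. The factor $n_L^2\Phi$ cancels between Eqs.~(\ref{main}) and (\ref{joule}), and every dissipative steady state satisfies
\begin{equation}
\boxed{\,v\le v_0/\sqrt\alpha\,} \label{speed}
\end{equation}
however small its resistivity is. Above this velocity the electrons gain energy faster than any state with the same $\alpha$ and $\Phi$ can radiate it.

To turn this into a bound on the critical current we adopt the hot-electron assumption. Let $T_c$ be the temperature above which $\rho_{xx}$ exceeds the threshold chosen to define breakdown. Let $I_c$ be the lowest current that can keep the electrons at or above $T_c$. This is the critical current on a downward sweep, and on either sweep if there is no hysteresis.

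Suppose that $v^2\alpha(T)>v_0^2m(T)$ at some $T\ge T_c$. By Eqs.~(\ref{thermal}) and (\ref{joule}), heating exceeds cooling at that temperature. Electrons that start at or above $T$ can then never cool through it, so the current is at least $I_c$. It follows that
\begin{equation}
\frac{I_c}{new}\le v_0\inf_{T\ge T_c}\sqrt{\frac{m(T)}{\alpha(T)}} . \label{ceiling}
\end{equation}
The infimum is over temperatures at which the model applies. One value of $\alpha$, at one such temperature, is enough to give a bound. The argument holds at any filling, so it bounds the whole diamond.

Equation~(\ref{ceiling}) has the following consequences.

\begin{enumerate}
\item The bounded quantity is $I_c/n$, the variable that Ref.~\onlinecite{Yu} found empirically. Density, Landau index and disorder enter only through $\alpha$ and $T_c$.

\item For small gaps, write $T_c=\Delta/2\Lambda$, where $\Lambda$ depends logarithmically on the threshold. Equation~(\ref{m}) gives
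\begin{equation}
E_c\le\frac{0.35\,v_0}{\Lambda\sqrt{\alpha(T_c)}}\,\frac{B\Delta}{T_0}. \label{low}
\end{equation}
At fixed $\alpha$ and $\Lambda$ this ceiling grows as $B^2$. That is the form of the law found in Ref.~\onlinecite{Yu} for the $r_{xx}$ maxima.

\item For any gap,
\begin{equation}
E_c\le Bv_0/\sqrt{2\alpha}. \label{high}
\end{equation}
Thus no power of $B$ higher than the first can continue indefinitely unless $\alpha$ tends to zero. In contrast to the sound-velocity criterion~\cite{Streda}, the limiting velocity is proportional to $\Xi/d$.

\item If the critical field is expressed as a length $\delta=\Delta/eE_c$, then
\begin{equation}
\delta\ge\sqrt{2\alpha}\,\frac{\Delta}{eBv_0}. \label{delta}
\end{equation}
The magnetic length does not appear.
\end{enumerate}

\section{DIFFERENTIAL RESISTANCE MAP FOR NARROW LANDAU LEVELS}

The heat balance can be solved when the levels are narrow. Consider two levels separated by $\Delta$. Let disorder and interactions within the levels have an energy scale $\Gamma\ll T$, and let the lattice be cold compared with $\Gamma$. We keep the hot-electron assumption and work to leading order in $\Gamma/T$.

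At fixed field, filling and intra-level Hamiltonian, the current-voltage curve depends on the gap only through a change of scale (Appendix D):
\begin{equation}
V_{xx}(I;\Delta)=\Delta^{-1/2}\,\mathcal V\big(I/\sqrt\Delta\big). \label{scale}
\end{equation}
The function $\mathcal V$ depends on the disorder and the interactions, but the scaling does not. In particular, the current at the $r_{xx}$ maximum is proportional to $\sqrt\Delta$. A square root also occurs in the relaxation-time formula for the instability threshold~\cite{KK}. Equation~(\ref{scale}) needs no relaxation time and covers the entire curve.

Now let the carriers move independently, with the same diffusion constant $D$ in both levels. Let $\eta\le1$ be the average of $W$ over their local fluctuation spectrum, also taken to be the same in both levels. Then
\begin{equation}
T=\frac{2eBD}{\eta}\,\frac{v^2}{v_0^2}, \label{T}
\end{equation}
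whatever the gap and the filling. A temperature quadratic in the field is familiar for hot electrons in crossed fields~\cite{ZZ}. Let $x$ be the deviation of $\nu$ from the integer, and $L$ the distance between the voltage probes. The map of $r_{xx}$ is
\begin{gather}
r_{xx}=\frac Lw\,\frac{h}{\nu^2e^2}\,\frac{eBD}{T}
\Big(2T\frac{\partial\Phi}{\partial T}-\Phi\Big), \label{map}\\
\Phi=R(C-R), \label{Phi}
\end{gather}
where $C=\coth(\Delta/2T)$ and $R=(x^2+C^2-1)^{1/2}$.

At integer filling, with $y=\Delta/4T$, this reduces to
\begin{equation}
r_{xx}\propto\frac{y\,(4y\tanh y-1)}{\cosh^2y}. \label{peak}
\end{equation}
The resistance is exponentially small at low current. It has exactly one maximum, at $T=\Delta/5.85$, where the current is
\begin{equation}
I_{\rm max}=new\,v_0\sqrt{\frac{\eta\Delta}{11.7\,eBD}} . \label{Imax}
\end{equation}
It becomes negative beyond $1.67\,I_{\rm max}$, provided no further levels are populated. For $x\ne0$ it is also negative when $T$ is small enough compared with $\Delta$, since $\Phi$ then tends to the constant $|x|(1-|x|)$.

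Negative differential resistance is seen outside the diamonds in Ref.~\onlinecite{Yu}, although we have not shown that it has this origin. The low-current flanks of the diamonds involve localization at $T\lesssim\Gamma$ and lie outside the range of Eq.~(\ref{map}).

\section{CRITICAL CURRENTS IN THE STRONG QUANTUM HALL REGIME}

Table~\ref{tab} lists the four diamond tips at $\nu=1$ and 2 whose currents are quoted in the text of Ref.~\onlinecite{Yu}. We treat them as free of hysteresis. The field varies by a factor of 2.6 and the density by a factor of 2.4, yet all four critical velocities $v_c$ lie between 1.0 and 1.3~km/s. The ceiling of Eq.~(\ref{high}) is 1.69~km/s for $\alpha=1$. By comparison, the Zener field $\Delta/e\ell_B$ at 3.9~T corresponds to 170~km/s.

\begin{table}[h]
\caption{Diamond tips from Ref.~\onlinecite{Yu} ($w=15~\mu$m). The last column is the largest $\alpha$ allowed by Eq.~(\ref{high}).}
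\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\nu$ & $n$ ($10^{11}$cm$^{-2}$) & $B$ (T) & $I_c$ ($\mu$A) & $v_c$ (km/s) & $\alpha_{\rm max}$\\
\hline
2 & 1.6 & 3 & 4 & 1.04 & 2.6\\
2 & 1.9 & 3.9 & 6 & 1.31 & 1.7\\
2 & 3.9 & 7.5 & 11 & 1.17 & 2.1\\
1 & 1.9 & 7.8 & 5 & 1.10 & 2.4
\end{tabular}
\end{ruledtabular}
\end{table}

Since $\alpha$ has not been measured in this sample, the strict content of the comparison is the last column of the table. At $T=10$~K, where $m=0.20$, these limits tighten to 0.6--1.0. If $\alpha$ is of order one, as expected for activated conduction, the sample breaks down close to the highest velocity that phonon cooling permits.

Several further checks can be made.

\begin{enumerate}
\item For $\Delta=8.5$~meV at 3.9~T, Eq.~(\ref{delta}) gives $\delta\ge1.3\sqrt\alpha~\mu$m. The value deduced in Ref.~\onlinecite{Yu} is 1.6~$\mu$m. The micron scale thus follows from the cooling limit and need not be a tunneling distance.

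\item For the same tip, Eq.~(\ref{Imax}) requires $eBD/\eta=2.4$~meV. With $\eta\approx0.5$ this gives $eBD\approx1.2$~meV, comparable to the measured level width of 1.2--2.0~meV.

\item The empirical law $I_c\propto nB$, drawn through this tip, reaches the $\alpha=1$ ceiling at 5.0~T. At the highest density and 7.5~T it would give 24~$\mu$A, while the diamond ends at 11~$\mu$A. Reference~\onlinecite{Yu} reports that instability prevented the $\nu=2$ maxima from being located beyond about 5~T. This is suggestive only, because a diamond tip and an $r_{xx}$ maximum need not coincide.

\item The GaAs heterojunction parameters of Ref.~\onlinecite{Akera} are $\Xi=10$~eV, $\rho_m=5300$~kg/m$^3$, $s=5000$~m/s and $Z=(1+k^2/b^2)^{-3/2}$ with $b=0.3$~nm$^{-1}$. They give $v_0=1.4$~km/s. The three measurements compiled there have $E_c/B=1.1$--1.4~km/s. The GaAs entry in Ref.~\onlinecite{AW} is 2.6~km/s, which by Eq.~(\ref{speed}) needs $\alpha\le0.3$. The thin-well approximation and the neglect of piezoelectric coupling are less accurate in this system.
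\end{enumerate}

\section{G-FACTORS FROM THE CRITICAL CURRENT}

Reference~\onlinecite{Yu} takes the even gap to be $G\mu_BB$, with $G=2/0.047-4.8=37.8$. It obtains an odd-filling g-factor $g_{\rm lin}$ by multiplying $G$ by the ratio of the slopes of the odd and even lines of $I_{\rm max}/n$ against $B$. This assumes that $I_{\rm max}/n$ is linear in the gap at fixed field. According to Eq.~(\ref{Imax}), the ratio of the currents must instead be squared, if $\eta/D$ is the same for odd and even filling.

The measured even line passes through the origin, and the odd lines meet the axis at $B_0\approx1$~T. The odd gap is therefore $(g_{\rm lin}^2/G)\mu_B(B-B_0)^2/B$. Its slope against $\mu_BB$, which is the quantity reported from thermal activation, is
\begin{equation}
g=\frac{g_{\rm lin}^2}{G}\Big(1-\frac{B_0^2}{B^2}\Big). \label{g}
\end{equation}
The last factor is 0.89 at 3~T and closer to one at higher field. We omit it below.

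\begin{enumerate}
\item At $n=3.9\times10^{11}$~cm$^{-2}$, $g_{\rm lin}\approx15$ becomes $g=6.0$. Activation gives $5.9\pm0.4$.

\item At $n=1.6\times10^{11}$~cm$^{-2}$, $g_{\rm lin}\approx21$ becomes $g=11.7$. No activation value is available at this density. The value at the nearest density, $1.9\times10^{11}$~cm$^{-2}$, is $9.8\pm0.4$, and the measured trend is upward as $n$ falls.

\item For the $\nu=1$ tip in Table~\ref{tab}, the linear rule gives $\Delta/\mu_BB\approx16$ and the square-root law gives 6.6. The activation line, which meets the axis near 1.3~T, extrapolates to 8.2.
\end{enumerate}

The discrepancy of a factor of two to three is thus reduced to about 20\%, with no adjustable parameter. The agreement is better than the derivation guarantees. For the odd gaps, $\Delta/5.85$ is comparable to the level width, so the narrow-level limit is not reached. We have also neglected the outer spin levels at even filling, and the temperature dependence of the exchange energy, which Ref.~\onlinecite{Yu} suggests as a cause of the discrepancy. Equation~(\ref{scale}) could be tested directly by tilting the field, which changes the gaps at fixed perpendicular $B$.

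\section{CONCLUSIONS}

We have proved that Landau levels in a thin QW cannot give acoustic phonons more than $hn_L^2v_0^2\Phi$ per unit area and time through the deformation potential. The result holds for arbitrary disorder, interactions and drive, and its constant is within a factor of four of the best possible. It bounds the breakdown current in terms of material constants and one dimensionless mobility. For a mobility of the expected size, the bound lies within a factor of 1.7 of the critical currents measured at $\nu=1$ and 2 in InGaAs/InP. It also accounts for the micron length that the tunneling picture left unexplained.

For narrow levels we have obtained the differential resistance explicitly and shown that its maximum measures the square root of the gap. This brings the g-factors from breakdown close to those from activation.

We have not derived $\alpha$ for a real sample, nor a matching lower bound on $I_c$. The $B^2$ law appears here as the form of a ceiling and not as an equality. The protrusions and the zero current anomaly of Ref.~\onlinecite{Yu} are not addressed. The most direct test of the theory would be a series of wells of different width, since $v_0\propto1/d$.

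\appendix

\section{DERIVATION OF THE COOLING BOUND}

We consider a large area $A$ and neglect its boundary. With $\omega=s|k|$, the phonon modes can be labeled by $k$ and the in-plane position, with $[a_k(\mathbf r),a^\dagger_{k'}(\mathbf r')]=\delta(k-k')\delta(\mathbf r-\mathbf r')$. The Hamiltonian is
\begin{multline}
H=H_e(t)+\int d^2r\,dk\,\Big\{\hbar\omega\,a_k^\dagger a_k\\
+n_L\hat\nu(\mathbf r)\big[g_ka_k+g_k^*a_k^\dagger\big]\Big\},
\end{multline}
where the deformation potential gives
\begin{equation}
|g_k|^2=\frac{\Xi^2\hbar|k|Z(k)^2}{4\pi\rho_ms}.
\end{equation}
As in input-output theory~\cite{GC}, the Heisenberg equation for the phonons integrates exactly:
\begin{equation}
e^{i\omega t}a_k(\mathbf r,t)=a_k(\mathbf r,0)
-\frac{in_Lg_k^*}{\hbar}\int_0^tdt'\,e^{i\omega t'}\hat\nu(\mathbf r,t'). \label{io}
\end{equation}
Here $\hat\nu(\mathbf r,t')$ evolves under the full $H$, so no expansion has been made.

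Write $\|X\|^2=\langle X^\dagger X\rangle$ for the expectation in the initial state. This is a Hilbert-space seminorm. The first term on the right of Eq.~(\ref{io}) annihilates the initial state. The two signs of $k$ give $\int dk=(2/s)\int_0^\infty d\omega$, and $\Xi^2K^2/\rho_ms=hv_0^2$. The phonon energy at time $t$ is therefore $U(t)=\mathcal N[\hat\nu]^2$, where
\begin{multline}
\mathcal N[X]^2=\frac{hn_L^2v_0^2}{2\pi}\int d^2r\int_0^\infty d\omega\,W(\omega)\\
\times\Big\|\int_0^tdt'\,e^{i\omega t'}X(\mathbf r,t')\Big\|^2 . \label{N}
\end{multline}
The functional $\mathcal N$ is also a seminorm.

Put $\hat\nu=\bar\nu(\mathbf r)+\delta\hat\nu$, where $\bar\nu$ is the mean over $[0,t]$, and let $\Phi_t$ be the corresponding variance. For $\delta\hat\nu$ we use $W\le1$, extend the frequency integral to the whole axis, and apply Plancherel's theorem:
\begin{align}
\mathcal N[\delta\hat\nu]^2&\le hn_L^2v_0^2\int d^2r\int_0^tdt'\,\|\delta\hat\nu\|^2\nonumber\\
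&=hn_L^2v_0^2\,At\,\Phi_t .
\end{align}
For the static part we use $0\le\bar\nu\le M$, which is shown below, and $|\int_0^te^{i\omega t'}dt'|\le2/\omega$. This gives
\begin{equation}
\mathcal N[\bar\nu]^2\le\frac{2hn_L^2v_0^2AM^2}{\pi sK^2}\int_0^\infty dk\,Z^2,
\end{equation}
which is finite and independent of $t$. The triangle inequality gives $\sqrt U\le\mathcal N[\delta\hat\nu]+\mathcal N[\bar\nu]$. Squaring, dividing by $At$ and letting $t\to\infty$ proves Eq.~(\ref{main}). If the limits do not exist, $P$ and $\Phi$ are understood as upper limits.

The work done by the field differs from $U$ by the changes in the electronic and coupling energies. The first is bounded, because there are finitely many electron states. By the Cauchy-Schwarz inequality, the coupling energy is at most $2n_LM(AU\int dk\,|g_k|^2/\hbar\omega)^{1/2}$ in magnitude, which is $O(\sqrt t)$. The mean Joule power therefore equals $P$.

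It remains to prove the sum rule. The squared orbitals of any Landau level add up to $n_L$ at every point, so $\{\psi_a(\mathbf r),\psi_a^\dagger(\mathbf r)\}=n_L$. Together with $\psi_a(\mathbf r)^2=0$, this gives
\begin{equation}
\hat\nu_a(\mathbf r)^2=\hat\nu_a(\mathbf r).
\end{equation}
Hence $0\le\hat\nu\le M$, and the space-time average of $\|\hat\nu_a-f_a\|^2$ is $f_a(1-f_a)$ in every state. Replacing $\bar\nu(\mathbf r)$ by the constant $\sum_af_a$ can only increase the mean square deviation. The triangle inequality then gives Eq.~(\ref{sum}).

In a Hartree-Fock state, Wick's theorem gives the covariance of $\hat\nu_a$ and $\hat\nu_b$, for $a\ne b$, as $-|\langle\psi_a^\dagger\psi_b\rangle|^2/n_L^2\le0$. The variance of the sum is then at most the sum of the variances.

\section{THERMAL BOUND AND AN EXAMPLE}

For a stationary state let
\begin{equation}
S(\omega)=\int\frac{dt}{2\pi}\,e^{i\omega t}
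\langle\delta\hat\nu(\mathbf r,t)\,\delta\hat\nu(\mathbf r,0)\rangle ,
\end{equation}
averaged over $\mathbf r$. Then $S\ge0$ and $\int S\,d\omega=\Phi$. At weak coupling, with phonon occupation $N_\omega$, the golden rule gives the standard expression for the loss rate~\cite{Kogan}:
\begin{multline}
P=hn_L^2v_0^2\int_0^\infty d\omega\,W(\omega)\\
\times\big[(1+N_\omega)S(-\omega)-N_\omega S(\omega)\big]. \label{golden}
\end{multline}
For $N_\omega=0$ this is the long-time limit of Eq.~(\ref{N}).

Detailed balance states that $S(\omega)=e^{\hbar\omega/T}S(-\omega)$. The bracket in Eq.~(\ref{golden}) is therefore at most
\begin{equation}
S(-\omega)=\frac{S(\omega)+S(-\omega)}{e^{\hbar\omega/T}+1}.
\end{equation}
The numerator integrates over $\omega>0$ to $\Phi$, which proves Eq.~(\ref{thermal}). Equation~(\ref{m}) follows from $W\le1$, from $W\le(\hbar\omega/T_0)^2$, and from $\max_{\xi>0}\xi^2/(e^\xi+1)<0.483$.

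For the example, fill each orbital of the lowest level independently with probability $f$, and let the electrons drift at speed $u$. The local correlation function is $f(1-f)\exp(-u^2t^2/2\ell_B^2)$. Thus $S$ is a Gaussian of standard deviation $u/\ell_B$. For a well with $Z^2=\exp(-k^2z_0^2)$, the average of $W$ over this spectrum is
\begin{equation}
\eta=\frac{\exp(1)\,\zeta^2}{(1+2\zeta^2)^{3/2}},\qquad \zeta=\frac{uz_0}{s\ell_B}.
\end{equation}
At $\zeta=1$ we have $\eta=0.523$. Half of the spectral weight is at emission frequencies, so $P=0.26\,hn_L^2v_0^2\Phi$ at weak coupling.

\section{EXACT PHONON DISPERSION}

Let $\mathbf q$ be the in-plane wave vector, and take $\omega=sQ$ with $Q^2=q^2+k^2$. Let $S(\mathbf q,\omega)$ be the structure factor, normalized so that $\int d^2q\,S(\mathbf q,\omega)/(2\pi)^2=S(\omega)$. For a stationary state, the steps leading to Eq.~(\ref{N}) give
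\begin{equation}
P=\frac{hn_L^2v_0^2}{K^2}\int\!\frac{d^2q}{(2\pi)^2}\int_{sq}^\infty\!d\omega\,
\frac{Q^3Z(k)^2}{k}\,S(\mathbf q,-\omega).
\end{equation}
The kernel has an integrable singularity at $\omega=sq$, so a sharp mode traveling at the sound velocity must be excluded. We assume that $S(\mathbf q,-\omega)\le\tau S(\mathbf q)$, where $S(\mathbf q)=\int S(\mathbf q,\omega)\,d\omega$ and $\tau$ is a correlation time.

Since $2k^2\le Q^2+Qk$, we have
\begin{equation}
\frac{Q^3}{k}\le k^2+\frac32\,q^2\,\frac Qk .
\end{equation}
The first term reproduces Eq.~(\ref{main}). In the thermal case it reproduces Eq.~(\ref{thermal}), because $Q\ge k$. In the second term we use $d\omega=sk\,dk/Q$. The result is that the factor 1 in Eq.~(\ref{main}), or $m$ in Eq.~(\ref{thermal}), increases by at most
\begin{equation}
\epsilon=\frac{3s\tau\langle q^2\rangle}{2K^2}\int_0^\infty dk\,Z^2
=0.66\,s\tau d\,\langle q^2\rangle .
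\end{equation}
Here $\langle q^2\rangle$ is the average with weight $S(\mathbf q)$, and the last form is for hard walls.

For uncorrelated electrons in level $N$, $\langle q^2\rangle=2(2N+1)/\ell_B^2$. A Gaussian spectrum of standard deviation 1.5~meV then gives the estimate $\epsilon\approx0.06(2N+1)$ at 3.9~T. For the entries of Table~\ref{tab}, this raises the ceiling of Eq.~(\ref{high}) by roughly 10--20\%.

\section{NARROW LANDAU LEVELS}

Write $H_e=\Delta N_2+H'$, where $H'$ has scale $\Gamma$ and conserves the occupation numbers $N_1$ and $N_2$ of the two levels. Inter-level processes enter only by establishing a common temperature and chemical potential. To leading order in $\Gamma/T$, the Gibbs state fills the orbitals independently with probabilities $f_1$ and $f_2$. At fixed $\nu$ these depend only on $\Delta/T$.

The term $\Delta N_2$ commutes with $\hat\nu$ and with the guiding-center current. The correlation functions of these operators therefore depend on $\Delta$ and $T$ only through $f_1$ and $f_2$. Equation~(\ref{golden}) and the Kubo formula then give
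\begin{equation}
P=\mathcal P(\Delta/T),\qquad \sigma_{xx}=\mathcal D(\Delta/T)/T .
\end{equation}
Here $\mathcal D$ is the time integral of the current autocorrelation, which we assume to be finite and nonzero. To this order $\sigma_{xx}\ll\sigma_{xy}$, so $I\propto E$ and $V_{xx}\propto\sigma_{xx}E$.

Put $\lambda=\Delta/T$. The balance $\sigma_{xx}E^2=P$ yields
\begin{equation}
E^2=\Delta\,\frac{\mathcal P(\lambda)}{\lambda\mathcal D(\lambda)},\qquad
(\sigma_{xx}E)^2=\frac{\lambda\mathcal D(\lambda)\mathcal P(\lambda)}{\Delta}.
\end{equation}
This is Eq.~(\ref{scale}) in parametric form, on each branch of the curve.

For independent carriers $\Phi=\sum_af_a(1-f_a)$, and the Einstein relation gives $\mathcal D=e^2n_LD\Phi$. The spectrum $S$ is even, so $\mathcal P=hn_L^2v_0^2\eta\Phi/2$. Equation~(\ref{T}) follows. We then have $\rho_{xx}=(h/\nu^2e^2)\,eBD\,\Phi/T$ with $T\propto I^2$. Differentiating $V_{xx}=(L/w)\rho_{xx}I$ gives Eq.~(\ref{map}).

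To find $\Phi$, write $f_{1,2}=(1+x\pm p)/2$. The Gibbs condition $f_2(1-f_1)=e^{-\Delta/T}f_1(1-f_2)$ becomes
\begin{equation}
p^2-2Cp+1-x^2=0 .
\end{equation}
Its root in $[0,1]$ is $p=C-R$. Thus $\Phi=(1-x^2-p^2)/2=p(C-p)$, which is Eq.~(\ref{Phi}). At $x=0$ this gives $\Phi=1/(2\cosh^2y)$, and hence Eq.~(\ref{peak}).

Finally let $\gamma=4y\tanh y$. The right side of Eq.~(\ref{peak}) is positive for $\gamma>1$, that is, for $y>0.522$. Its logarithmic derivative there is
\begin{equation}
\frac1y-2\tanh y+\Big(\frac1y+\frac{2}{\sinh2y}\Big)\frac{\gamma}{\gamma-1}.
\end{equation}
The first two terms decrease with $y$, and the last is a product of two positive decreasing functions. The sum falls from $+\infty$ to $-2$, so it has exactly one zero, at $y=1.46$. This gives $T=\Delta/5.85$ and Eq.~(\ref{Imax}). Since $I\propto y^{-1/2}$, the sign change occurs at $(1.46/0.522)^{1/2}I_{\rm max}=1.67\,I_{\rm max}$.

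\end{document}
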